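# Matrix weights on Muckenhoupt bases: the Zygmund basis, a counterexample, and extrapolation from scalar weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz-Uribe and Şirin asked whether the Zygmund basis is a matrix Muckenhoupt basis, and whether every Muckenhoupt basis is one. We answer the first question positively and the second negatively. The positive result holds for every Muckenhoupt basis with the reverse Hölder property. For these bases we also prove that scalar weighted inequalities imply their matrix-weighted versions.

## 1. Introduction

A *basis* $\mathcal B$ is a family of nonempty bounded open sets covering almost all of $\mathbb R^n$. Write $\langle f\rangle_B$ for the average over $B$, and put
$$\langle f\rangle_{t,B}=\langle |f|^t\rangle_B^{1/t},\qquad Mf=\sup_{B\in\mathcal B}1_B\langle|f|\rangle_B .$$
The scalar classes $A_t$ are always taken with respect to $\mathcal B$.

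The basis is a *Muckenhoupt basis* if, for each $1<t<\infty$, the norm of $M$ on $L^t(w)$ is bounded by an increasing function of $[w]_{A_t}$. We call it *regular* if it also satisfies the following condition.

**(RH)** For $1<t<\infty$ and $N\ge1$ there are $\eta,C>0$ such that $\langle w\rangle_{1+\eta,B}\le C\langle w\rangle_B$ whenever $[w]_{A_t}\le N$ and $B\in\mathcal B$.

Cubes, dyadic cubes and products of cubes form regular bases. So does the *Zygmund basis* of axis-parallel boxes in $\mathbb R^3$ with side lengths $a,b,ab$ (see §3).

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. A *matrix weight* is a measurable map $V:\mathbb R^n\to GL_m(\mathbb F)$. For $0<q,s<\infty$ set
$$K(x,y)=\|V(x)V(y)^{-1}\|,\qquad [V]_{q,s}=\sup_B\Big(\frac1{|B|}\int_B\langle K(x,\cdot)\rangle_{s,B}^q\,dx\Big)^{1/q}.$$
The class $\mathcal A_p$ is defined by $[V]_{p,p'}<\infty$; in the traditional normalization, $V=W^{1/p}$. The class $\mathcal A_{p,q}$ is defined by $[V]_{q,p'}<\infty$. The Christ–Goldberg maximal operator is
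$$M_Vf(x)=\sup_{B\ni x}\langle|V(x)V^{-1}f|\rangle_B .$$
Following [CS], $\mathcal B$ is a *matrix Muckenhoupt basis* if, for all $m$ and $1<p<\infty$, the $L^p$ norm of $M_V$ is bounded by an increasing function of $[V]_{p,p'}$.

### Previous results

Cubes form a matrix Muckenhoupt basis, by Christ and Goldberg [CG, G]. Vuorinen [V] proved this for products of two cubes, and Cruz-Uribe and Şirin [CS] for any number of factors. The introduction of [CS] poses three problems.

1. Is the Zygmund basis a matrix Muckenhoupt basis?
2. Is every Muckenhoupt basis a matrix Muckenhoupt basis?
3. Does off-diagonal matrix extrapolation, for cubes, reach the whole class $\mathcal A_{p,q}$? Their theorem reaches a smaller class.

The extrapolation theorems of Bownik and Cruz-Uribe [BC] and of [CS] assume matrix-weighted estimates. Laukkarinen and Lorist [LL] proved that sparse domination implies convex body domination. They announced the consequence that, for linear operators and the basis of cubes, scalar $A_p$ bounds imply matrix $A_p$ bounds. That route requires sparse domination, which fails already for the strong maximal function [BCOR].

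### New results

**Theorem 1.** *Every regular basis is a matrix Muckenhoupt basis. In particular, the Zygmund basis is one.*

**Theorem 2.** *There are a Muckenhoupt basis on $\mathbb R$, a positive linear operator $T$ with $|Tf|\le Mf$, and a real positive definite $3\times3$ weight $V\in\mathcal A_2$ such that neither $VTV^{-1}$ nor $M_V$ is bounded on $L^2$.*

For a normed space $X$, a vector $\xi\in X^m$ and a row vector $\ell\in\mathbb F^m$, write $\ell\xi=\sum_i\ell_i\xi_i$ and $|\xi|=\sup_{|\ell|=1}\|\ell\xi\|$. When $X=\mathbb F$ this is the Euclidean norm.

**Theorem 3.** *Let $\mathcal B$ be regular, $0<r\le q_0<\infty$, $\gamma\ge0$ and $1/p_0=1/q_0+\gamma$. Let $X_1,X_2$ be normed spaces. Let $F:\mathbb R^n\to X_1^m$ and $G:\mathbb R^n\to X_2^m$ be such that all $\|\ell F\|$ and $\|\ell G\|$ are measurable. Suppose that, for an increasing function $\phi$,*
$$\|v\,\ell G\|_{q_0}\le\phi\big([v^{q_0}]_{A_{q_0/r}}\big)\,\|v\,\ell F\|_{p_0}\tag{1}$$
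*for all $\ell$ and all scalar weights $v$ with $v^{q_0}\in A_{q_0/r}$.*

*Let $r<q<\infty$, $1/p=1/q+\gamma$ and $1/s=1/r-1/q$. Then every matrix weight with $[V]_{q,s}\le N$ satisfies*
$$\|VG\|_q\le C\|VF\|_p,$$
*where $C$ depends only on $\mathcal B$, $m$, $\phi$, $N$ and the exponents.*

Take $r=1$, $\gamma=0$ and $G=TF$. Then, on any regular basis, a linear operator with scalar $A_{p_0}$ bounds for one $p_0$ has matrix $\mathcal A_p$ bounds for all $1<p<\infty$. For cubes this is the statement announced in [LL]. Theorem 3 also covers:

- product and Zygmund weights;
- square functions and maximal truncations, with $X_2=\ell^2$ or $\ell^\infty$;
- exponents below 1 and off-diagonal estimates.

It answers problem 3 positively (Corollary 7). By Theorem 2, (RH) cannot be omitted from Theorem 1 or Theorem 3. We do not optimize constants.

### Method

The proof of Theorem 1 shares its outline with an argument of Bu, Hytönen, Yang and Yuan [BHYY, §§1, 8]. When a matrix maximal inequality is unavailable, they keep the individual averages and freeze the weight on each averaging cube, as in [G]. They then remove the resulting multipliers by lemmas of Frazier–Roudenko and Nazarov [FR].

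Those lemmas depend on dyadic cubes. Our substitute, Lemma 5, sorts the sets by the value of the frozen matrix and needs no nesting. For Theorem 3 we keep an average over $\ell$ where convex body methods take a supremum.

## 2. The maximal theorem

This section uses only (RH) and the following two properties, both of which hold for every Muckenhoupt basis.

**(U)** $M$ is bounded on unweighted $L^t$ for all $t>1$.

**(T)** If $[w]_{A_t}\le N$, then every measurable $E$ satisfies
$$w\Big(\bigcup\{B:|B\cap E|\ge|B|/2\}\Big)\le C(t,N)\,w(E).$$

Fix $0<q,s<\infty$ and $V$ with $[V]_{q,s}\le N$. Constants may depend on $\mathcal B,m,q,s,N$. Put
$$\frac1r=\frac1q+\frac1s,\qquad t=\frac qr,\qquad t'=\frac sr,\qquad D(x,y)=\max\{K(x,y),K(y,x)\}\ge1 .$$
Note that $K(x,z)\le K(x,y)K(y,z)$.

**Lemma 4.** *Let $u=\min(q,s)$. There are $\Lambda,\eta,C>0$ such that each $B$ contains a point $z_B$ with*
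$$\langle D(\cdot,z_B)\rangle_{u,B}\le C,\qquad |\{x\in B:D(x,z_B)\le\Lambda\}|\ge|B|/2,\tag{2}$$
$$\langle K(\cdot,z_B)\rangle_{q(1+\eta),B}+\langle K(z_B,\cdot)\rangle_{s(1+\eta),B}\le C.\tag{3}$$

*Proof.* By Jensen's inequality, the average of $D^u$ over $B\times B$ is at most $2N^u$. Choose $z_B$ with $\langle D(\cdot,z_B)^u\rangle_B\le2N^u$. Chebyshev's inequality gives (2) with $\Lambda^u=4N^u$.

Both $v_1=K(\cdot,z_B)$ and $v_2=1/K(z_B,\cdot)$ satisfy $v_i(x)/v_i(y)\le K(x,y)$. Hence
$$\langle v_i\rangle_{q,B'}\langle v_i^{-1}\rangle_{s,B'}\le N\qquad\text{for all }B'\in\mathcal B .$$
By (2), $\langle v_1^{-1}\rangle_{s,B}$ and $\langle v_2\rangle_{q,B}$ are bounded below. So $\langle v_1\rangle_{q,B}$ and $\langle v_2^{-1}\rangle_{s,B}$ are bounded above. The display also says that $[v_1^q]_{A_t}\le N^q$ and $[v_2^{-s}]_{A_{t'}}\le N^s$. Now (RH) gives (3). ∎

For $\varepsilon>0$ define
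$$\kappa(A)=\big(\|A\|\max\{\|A\|,\|A^{-1}\|\}^{\varepsilon}\big)^r,\qquad k(x,y)=\kappa\big(V(x)V(y)^{-1}\big).$$
The function $\kappa$ is continuous and submultiplicative, and $k=(KD^\varepsilon)^r$. Define $t_1\in(1,t)$ by $t_1'=(1+\eta/2)t'$. By (2), (3) and Hölder's inequality, we can fix $\varepsilon$ so small that, for all $B$,
$$\langle k(\cdot,z_B)\rangle_{t,B}+\langle k(z_B,\cdot)\rangle_{t_1',B}\le C.\tag{4}$$
The suprema below are measurable, because they are lower semicontinuous functions of $(x,V(x))$.

**Lemma 5.** *For all numbers $a_B\ge0$,*
$$\Big\|\sup_B a_B1_B\,k(\cdot,z_B)\Big\|_t\le C\Big\|\sup_Ba_B1_B\Big\|_t .$$

*Proof.* The formula
$$\rho(A,A')=\log\max\{\|A(A')^{-1}\|,\|A'A^{-1}\|\}$$
defines a right-invariant pseudometric on $GL_m(\mathbb F)$. Its balls have finite positive right Haar measure, depending only on the radius. Choose a maximal $1$-separated set $\{A_j\}$. By comparing measures, a ball of radius $R$ contains at most $C(m,R)$ of its points.

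Set
$$\mathcal B_j=\{B:\rho(V(z_B),A_j)\le1\},\qquad E_j=\{x:\rho(V(x),A_j)\le1+\log\Lambda\}.$$
The families $\mathcal B_j$ cover $\mathcal B$, and $\sum_j1_{E_j}\le C$. By (2), $|B\cap E_j|\ge|B|/2$ for $B\in\mathcal B_j$.

Let $w_j(x)=\kappa(V(x)A_j^{-1})^t$. For every $B\in\mathcal B$,
$$w_j(x)/w_j(y)\le k(x,z_B)^t\,k(z_B,y)^t .$$
Thus (4) gives $[w_j]_{A_t}\le C$. Moreover, $w_j\le C$ on $E_j$, and $k(\cdot,z_B)^t\le Cw_j$ for $B\in\mathcal B_j$.

Put $a=\sup_Ba_B1_B$ and $a_j=\sup_{B\in\mathcal B_j}a_B1_B$. The set $\{a_j>\lambda\}$ is a union of basis sets, each at least half covered by $E_j\cap\{a>\lambda\}$. By (T),
$$w_j(\{a_j>\lambda\})\le C|E_j\cap\{a>\lambda\}| .$$
Integrating against $t\lambda^{t-1}\,d\lambda$ and summing over $j$, we get
$$\int\sup_Ba_B^t1_Bk(\cdot,z_B)^t\le C\sum_j\int a_j^tw_j\le C\sum_j\int_{E_j}a^t\le C\int a^t .\qquad∎$$

**Proposition 6.** *The operator $\mathcal Mh(x)=\sup_{B\ni x}\langle k(x,\cdot)|h|\rangle_B$ is bounded on $L^t$.*

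*Proof.* Let $a_B=\langle k(z_B,\cdot)|h|\rangle_B$. Submultiplicativity gives $\mathcal Mh\le\sup_Ba_B1_Bk(\cdot,z_B)$. By (4), $a_B\le C\langle h\rangle_{t_1,B}$. Lemma 5 and (U) now give
$$\|\mathcal Mh\|_t\le C\|M(|h|^{t_1})^{1/t_1}\|_t\le C\|h\|_t .\qquad∎$$

Take $q=p$ and $s=p'$. Then $r=1$, $t=p$ and $M_Vf\le\mathcal M|f|$. So every basis with (U), (T) and (RH) is a matrix Muckenhoupt basis. The case $m=1$ shows that such a basis is regular.

## 3. The Zygmund basis

The scalar theory of this basis is known; see [FP]. We verify the three properties to make the uniformity of constants explicit.

**(U)** follows from the strong maximal theorem.

**(RH).** Halve the first two sides of a Zygmund box and quarter the third. This divides it into 16 congruent Zygmund boxes. Iterating gives a dyadic system inside the box, with diameters tending to zero. The classical dyadic reverse Hölder inequality applies, with constants depending only on $t$ and $N$.

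**(T).** Let $[w]_{A_t}\le N$. Fix an interval $I_1$ with rational endpoints, and shrink $I_2\times I_3$ to a point while keeping $|I_3|=|I_1||I_2|$. Lebesgue differentiation shows that almost every slice $w(\cdot,x_2,x_3)$ has one-dimensional $A_t$ constant at most $N$. The same holds in the second variable. Hence the one-dimensional maximal operators $M_1,M_2$ in these variables have norm at most $C(t,N)$ on $L^t(w)$.

It suffices to consider finitely many boxes, each at least half covered by $E$. Following [CF], order them by decreasing third side. Select a box if previously selected boxes cover at most a quarter of it. Let $\Omega$ be the union of the concentric triples $3B_i$ of the selected boxes.

The sets $F_i=(E\cap B_i)\setminus\bigcup_{j<i}B_j$ are disjoint, and $|F_i|\ge|B_i|/4$. Each $3B_i$ lies in a Zygmund box of measure $81|B_i|$. The $A_t$ condition gives $w(3B_i)\le Cw(F_i)$, so $w(\Omega)\le Cw(E)$.

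Let $B=I_1\times I_2\times I_3$ be unselected. Each earlier box is at least as long as $B$ in the third direction, and hence also in the first or the second. So the selected boxes of one of these two kinds cover at least $1/8$ of $B$.

Suppose these are the boxes at least as long in the second direction. If such a box meets $B$ and has first side $I$, its triple contains $I\times I_2\times I_3$. Therefore $M_11_\Omega\ge1/8$ on $B$. In the other case, $M_21_\Omega\ge1/8$ on $B$. Thus the union of all the boxes has $w$-measure at most $Cw(\Omega)\le Cw(E)$.

This completes the proof of Theorem 1. ∎

## 4. Extrapolation from scalar weights

We use the Rubio de Francia algorithm in the following form. Suppose a maximal operator $\mathcal N$ has norm at most $C_0$ on $L^t(w)$, and $h\ge0$ has norm at most 1. Then there is a positive $H\ge h$ of norm at most 4 with $\mathcal NH\le2C_0H$. Indeed, add a positive function of norm 1 to $h$ and apply $\sum_{j\ge0}(2C_0)^{-j}\mathcal N^j$.

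### Proof of Theorem 3

**Step 1: raising the scalar exponent.** Let $q_1>q_0$ and $1/p_1=1/q_1+\gamma$. Then (1) holds with $(p_1,q_1)$ in place of $(p_0,q_0)$, with a new function $\phi$. This is scalar off-diagonal extrapolation (compare [D]), and we include the proof.

Put $f=\|\ell F\|$ and $g=\|\ell G\|$. Replacing $f,g,v$ by their $r$th powers, we may assume $r=1$. Let $v^{q_1}\in A_{q_1}$, $\|fv\|_{p_1}\le1$, and $\psi\ge0$ with $\|\psi/v\|_{q_1'}\le1$. The algorithm for $M$ gives $a,b\in A_1$, with controlled constants, such that
$$av\ge(fv)^{p_1/q_1},\qquad b\ge\psi,\qquad\|av\|_{q_1}\le4,\qquad\|b/v\|_{q_1'}\le4 .$$
In particular $\int ab\le16$.

Set $v_0=a^{-1}(ab)^{1/q_0}$. Then $v_0^{q_0}=a^{1-q_0}b$ has controlled $A_{q_0}$ constant. Also $fv_0\le(av)^{q_1\gamma}(ab)^{1/q_0}$, so Hölder's inequality gives $\|fv_0\|_{p_0}\le C$. By (1),
$$\int g\psi\le\int gv_0\,(ab)^{1-1/q_0}\le C\|gv_0\|_{q_0}\le C .$$
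Duality and homogeneity finish this step.

**Step 2: averaging over directions.** Let $\mathbb S$ be the unit sphere of row vectors in $\mathbb F^m$, with normalized measure $d\ell$. Let $d=\dim_{\mathbb R}\mathbb F^m$. Let $J(A)$ be the absolute value of the real determinant of $\ell\mapsto\ell A$, so that $J(A)\le\|A\|^d$. With $\varepsilon$ from §2, fix $q_1>\max(1,q_0)$ such that
$$\varepsilon(q_1-q)\ge q+2d .$$

For every orthonormal basis $(\ell_i)$ we have $|\xi|\le\sum_i\|\ell_i\xi\|$. Averaging over such bases gives
$$m^{-1}|\xi|\le\Big(\int_{\mathbb S}\|\ell\xi\|^{q_1}d\ell\Big)^{1/q_1}\le|\xi| .$$
Compute $\int_{\mathbb F^m}\|zA\xi\|^{q_1}e^{-|z|^2}dz$ in polar coordinates, before and after the substitution $z'=zA$. The result is
$$\int_{\mathbb S}\|\ell A\xi\|^{q_1}d\ell=\int_{\mathbb S}\|\ell\xi\|^{q_1}\,J(A)^{-1}|\ell A^{-1}|^{-q_1-d}\,d\ell .$$
Consequently, the scalar weights $\omega_\ell(x)=J(V(x))^{-1}|\ell V(x)^{-1}|^{-q_1-d}$ satisfy
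$$m^{-1}|V(x)\xi|\le\Big(\int_{\mathbb S}\|\ell\xi\|^{q_1}\omega_\ell(x)\,d\ell\Big)^{1/q_1}\le|V(x)\xi| .\tag{5}$$

Put $\alpha=(q_1-q)/r$. Since $|\ell V(y)^{-1}|\le|\ell V(x)^{-1}|K(x,y)$, the choice of $q_1$ gives
$$\frac{\omega_\ell(x)}{\omega_\ell(y)}\le K(y,x)^dK(x,y)^{q_1+d}\le K(x,y)^{q_1-q}D(x,y)^{q+2d}\le k(x,y)^\alpha .\tag{6}$$

**Step 3: one majorant for all directions.** By homogeneity, assume $\|VF\|_p\le1$. Proposition 6 and the algorithm give $H>0$ with $\mathcal MH\le CH$ such that $\Theta=H^t$ satisfies
$$\Theta\ge|VF|^p,\qquad\int\Theta\le4^t .$$
Let $u_\ell=H\omega_\ell^{-1/\alpha}$. By (6), for almost every $x\in B$,
$$\langle u_\ell\rangle_B\le\omega_\ell(x)^{-1/\alpha}\mathcal MH(x)\le Cu_\ell(x).$$
So $u_\ell\in A_1$, uniformly in $\ell$. Define $v_\ell$ by $v_\ell^{q_1}=u_\ell^{-\alpha}$. Then $v_\ell^{q_1}\in A_{1+\alpha}\subset A_{q_1/r}$, again uniformly.

Put $\beta=1/q-1/q_1=1/p-1/p_1$, so that $v_\ell=\Theta^{-\beta}\omega_\ell^{1/q_1}$. Then
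$$
\begin{aligned}
\|VG\|_q&\le C\|\Theta^{-\beta}VG\|_{q_1}&&\text{(Hölder)}\\
&\le C\Big(\int_{\mathbb S}\|v_\ell\,\ell G\|_{q_1}^{q_1}d\ell\Big)^{1/q_1}&&\text{(by (5))}\\
&\le C\Big(\int_{\mathbb S}\|v_\ell\,\ell F\|_{p_1}^{q_1}d\ell\Big)^{1/q_1}&&\text{(Step 1)}\\
&\le C\|\Theta^{-\beta}VF\|_{p_1}&&\text{(Minkowski, as }p_1\le q_1\text{, and (5))}\\
&\le C\|\Theta^{1/p_1}\|_{p_1}\le C .&&∎
\end{aligned}
$$

**Corollary 7.** *Let $\mathcal B$ be regular and $1<p\le q<\infty$. Suppose that measurable $\mathbb F^m$-valued functions $F,G$ satisfy*
$$\|vAG\|_q\le\phi([v]_{q,p'})\|vAF\|_p$$
*for all scalar $v\in\mathcal A_{p,q}$ and all constant positive definite matrices $A$. Then $\|VG\|_q\le C\|VF\|_p$ for every $V\in\mathcal A_{p,q}$, with $C$ depending on $V$ only through a bound for $[V]_{q,p'}$.*

*Proof.* We may assume $\|VF\|_p<\infty$. The weight $v_*=1/\|V^{-1}\|$ satisfies $[v_*]_{q,p'}\le[V]_{q,p'}$ and $v_*|F|\le|VF|$. Given $v$, let $v_j=\min(v,jv_*)$. Then
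$$[v_j]_{q,p'}\le[v]_{q,p'}+[V]_{q,p'},\qquad v_jF\in L^p .$$
Apply the hypothesis to $v_j$, let $A$ tend to a rank-one orthogonal projection, and then let $j\to\infty$. By Fatou's lemma and dominated convergence we obtain (1), with a larger $\phi$, for $(p_0,q_0)=(p,q)$ and $1/r=1/q+1/p'$. Theorem 3 applies. ∎

With this $r$, the off-diagonal extrapolation theorem of [CS] gives the $(p,q)$ estimate for positive definite $V$ with $V^r\in\mathcal A_{q/r}$. That class contains all the weights $vA$, with characteristic independent of $A$. Corollary 7 therefore extends its conclusion to all of $\mathcal A_{p,q}$, which answers problem 3.

## 5. The counterexample

For each integer $L\ge2$ we build a finite block. The scalar bounds will be uniform in $L$, while the matrix-weighted norm of $T$ on the block will be at least $\sqrt{L/24}$.

### 5.1. Points and lines

Choose an integer $R\ge L$ with
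$$L^{L+2}(4L/R)^{1/L}\le2^{-L}/3 .\tag{7}$$
Put
$$\tau=R!,\qquad U=R\tau,\qquad\mathcal G=\{1,\dots,R\}\times\{1,\dots,UR\},\qquad g=\#\mathcal G .$$
A *line* is a set
$$\lambda_{u,c}=\{(i,ui+c):1\le i\le R\},\qquad u\in\{1,\dots,U\},\ c\in\mathbb Z .$$
Its *shift* is $\lambda_{u,c}^+=\lambda_{u,c+\tau}$.

Let $Y$ consist of all $L$-element sets $y$ that lie on a line and meet $\mathcal G$. Write $\lambda(y)$ for that line. For $a\in\mathcal G$ let
$$Y_a=\{y\in Y:a\in y\},\qquad Z_a=\{y\in Y:a\in\lambda(y)^+\}.$$
Each $y$ belongs to at most $L$ of the sets $Y_a$, and $\#Y_a=P:=U\binom{R-1}{L-1}$. Since $\#Y\le2U^2R\binom RL$,
$$gP\ge\tfrac12L\,\#Y .\tag{8}$$

For $a=(i,j)$ and $\lambda(y)=\lambda_{u,c}$, define column vectors $e_a=(1,i,j)^{\top}$ and $\xi_y=\tau^{-1}(c+\tau,u,-1)^{\top}$. Then
$$\xi_y\cdot e_a=1\quad(y\in Y_a),\qquad\xi_y\cdot e_a=0\quad(y\in Z_a).\tag{9}$$

So these vectors distinguish a line from its shift. The next lemma says that counting points hardly does. It was suggested by Lafforgue's comparison of averages over nearby parallel circles [La].

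**Lemma 8.** *Every nonempty $\mathcal S\subset\mathcal G$ contains a point $a$ with the following property. At most $4LP/R$ elements of $Y_a$ both contain another point of $\mathcal S$ and lie outside $\bigcup_{b\in\mathcal S}Z_b$.*

*Proof.* Let $\pi(\lambda)=\#(\lambda\cap\mathcal S)$ and $\delta_i(j)=1_{\mathcal S}(i,j+\tau)-1_{\mathcal S}(i,j)$. Then $\sum_{i,j}|\delta_i(j)|\le2\#\mathcal S$, and
$$\sum_\lambda\big(\pi(\lambda^+)-\pi(\lambda)\big)^2=\sum_{i,i'}\sum_{j\in\mathbb Z}\delta_i(j)\sum_{u=1}^U\delta_{i'}\big(j+u(i'-i)\big).$$
The terms with $i=i'$ contribute at most $2U\#\mathcal S$. If $i\ne i'$, then $i'-i$ divides $\tau$, so the inner sum telescopes and has modulus at most $\tau$. These terms contribute at most $2R\tau\#\mathcal S=2U\#\mathcal S$.

Call $\lambda$ *free* if $\pi(\lambda^+)=0$. We obtain
$$\sum_{a\in\mathcal S}\ \sum_{\lambda\ni a\text{ free}}\pi(\lambda)=\sum_{\lambda\text{ free}}\pi(\lambda)^2\le4U\#\mathcal S .$$
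Choose $a$ for which the inner sum on the left is at most $4U$. Every element counted in the lemma lies on a free line through $a$. Their number is therefore at most $4U\binom{R-2}{L-2}\le4LP/R$. ∎

Put $\Gamma=3\cdot2^LgL^{L+2}$. Choose an integer $h\ge1$ so large that $\theta:=L^{g+1}(1-1/L)^h$ satisfies
$$g\,\Gamma^g\,\theta\le2^{-L}/3 .\tag{10}$$

### 5.2. The basis

The block consists of disjoint bounded open intervals, called *cells*. They are $J_y$ for $y\in Y$, and $C_{a,k}$ for $a\in\mathcal G$ and $1\le k\le h$. Write $I_a=C_{a,h}$.

The cell $J_y$ has length $g+1$. Cut it into unit intervals $J_y^0$ and $J_y^a$, $a\in\mathcal G$. Place $J_y^0$ first, followed immediately by the $J_y^a$ with $a\in y$. Cut $I_a$ into $P$ equal intervals $I_a^y$, $y\in Y_a$. All these pieces are open.

The basis sets are as follows. Each set of the last three types has a distinguished *head*.

1. All open subintervals of a cell.
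2. The sets $J_y^a\cup I_a^y$ for $y\in Y_a$, with head $I_a^y$.
3. The sets $Q_{a,k}=Q_{a,0}\cup C_{a,1}\cup\dots\cup C_{a,k}$ for $1\le k\le h$, with head $C_{a,k}$. Here $Q_{a,0}=\bigcup_{y\in Z_a}J_y^a$.
4. The sets $B_a=I_a\cup\bigcup_{y\in Y_a}J_y^0$, with head $I_a$.

The lengths $|C_{a,k}|\ge1$ are chosen below, so that each head occupies at least half of its set. Arrange the cells of all blocks so that they cover $\mathbb R$ except for a discrete set. Define
$$Tf=\sum_a1_{I_a}\langle f\rangle_{B_a},$$
where the sum runs over all blocks. Clearly $|Tf|\le Mf$.

### 5.3. The matrix weight

The weight $V$ will be positive definite and constant on each cell. We specify it through the matrix measure $\Sigma(E)=\int_EV^{-2}$.

Give each unit piece of $J_y$ the mass $\Sigma_y=\xi_y\xi_y^{\top}+\epsilon I$. For each $a$, fix $y_a\in Y_a$ and put $S_a=\epsilon I+\sum_{y\in Z_a}\Sigma_y$. Set $\Sigma(C_{a,k})=2^kS_a$ for $k<h$, and
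$$\Sigma(I_a)=2^hS_a+P\Big(\epsilon I+2\xi_{y_a}\xi_{y_a}^{\top}+2\sum_{y\in Y_a}(\xi_y-\xi_{y_a})(\xi_y-\xi_{y_a})^{\top}\Big).$$
By (9), $e_a^{\top}\Sigma(I_a)e_a\to2P$ as $\epsilon\to0$. Fix $\epsilon>0$ such that
$$e_a^{\top}\Sigma(I_a)e_a\le3P\qquad(a\in\mathcal G).\tag{11}$$

We have $\Sigma(I_a)\ge P\Sigma_y$ for $y\in Y_a$. We also have $\Sigma(Q_{a,k-1})\le2^kS_a\le\Sigma(C_{a,k})$. Hence $\Sigma(B)\le2\Sigma(E)$ for every basis set $B$ with head $E$.

On a head, $\int_EV^2=|E|^2\Sigma(E)^{-1}$, and $\Sigma(E)$ is already fixed. Choose $|C_{a,1}|,\dots,|C_{a,h}|$ successively so large that
$$|B|\le2|E|,\qquad\int_BV^2\le2\int_EV^2$$
for every $B$ with head $E$. If $V_E$ is the value of $V$ on $E$, then $\langle V^{\pm2}\rangle_B\le2V_E^{\pm2}$. On sets of type 1, $V$ is constant. Therefore
$$[V]_{2,2}^2\le\sup_B\operatorname{tr}\big(\langle V^2\rangle_B\langle V^{-2}\rangle_B\big)\le12 .$$

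Now let $F=\sum_{y\in Y}\xi_y1_{J_y^0}$. Then
$$\|VF\|_2^2=\sum_y\xi_y^{\top}\Sigma_y^{-1}\xi_y\le\#Y .$$
On $I_a$ we have $TF=\zeta_a/|B_a|$, where $\zeta_a=\sum_{y\in Y_a}\xi_y$. By (9), $\zeta_a\cdot e_a=P$. The Cauchy–Schwarz inequality and (11) give
$$\int_{I_a}|VTF|^2\ge\frac14\,\zeta_a^{\top}\Sigma(I_a)^{-1}\zeta_a\ge\frac{(\zeta_a\cdot e_a)^2}{4\,e_a^{\top}\Sigma(I_a)e_a}\ge\frac P{12}.$$
By (8),
$$\|VTF\|_2^2\ge\frac L{24}\|VF\|_2^2 .$$
Since $L$ is arbitrary and $|VTF|\le M_V(VF)$, both $VTV^{-1}$ and $M_V$ are unbounded on $L^2$.

### 5.4. The basis is a Muckenhoupt basis

For a scalar weight $\nu$, write $M^\nu f=\sup_B1_B\,\nu(B)^{-1}\int_B|f|\,d\nu$. Let $w\in A_t$ and $\sigma=w^{1-t'}$. Lerner's inequality [Le],
$$(Mf)^{t-1}\le[w]_{A_t}\,M^w\big(w^{-1}(M^\sigma(f/\sigma))^{t-1}\big),$$
holds for every basis. Indeed, for each $B$,
$$\langle|f|\rangle_B^{t-1}\le[w]_{A_t}\frac{|B|}{w(B)}\inf_B\big(M^\sigma(f/\sigma)\big)^{t-1}.$$
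So bounds for $M^w$ on $L^{t'}(w)$ and for $M^\sigma$ on $L^t(\sigma)$ give a bound for $M$ on $L^t(w)$. It remains to prove the following.

**Claim.** *If $1<t,p<\infty$ and $\nu\in A_t$, the norm of $M^\nu$ on $L^p(\nu)$ is bounded in terms of $t$, $p$ and an upper bound for $[\nu]_{A_t}$.*

There is $N$, depending only on $t$ and that upper bound, such that
$$\nu(B)\le N\nu(E)\qquad\text{if }E\subset B\in\mathcal B,\ |E|\ge|B|/2,\tag{12}$$
$$\nu(E)\le N\big(|E|/|I_a|\big)^{1/N}\nu(I_a)\qquad\text{if }E\subset I_a .\tag{13}$$
Here (12) follows from Hölder's inequality. Estimate (13) is the classical $A_\infty$ property, available because all subintervals of $I_a$ belong to the basis.

We treat the four types of sets separately. Sets of type 1 are intervals on the line. Sets of type 2 are pairwise disjoint. Any two sets of type 3 are nested or disjoint. Each of these families gives a maximal operator of weak type $(1,1)$ with respect to $\nu$, with constant at most 2. Interpolation gives the required $L^p(\nu)$ bounds.

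For type 4, it suffices to prove a uniform bound on each block. If $L<N$, the sets $B_a$ have overlap at most $N$, and Jensen's inequality suffices.

Assume $L\ge N$, so that (12) and (13) hold with $L$ in place of $N$. Write $\nu_a=\nu(I_a)$, and put $\mu(Y')=\sum_{y\in Y'}\nu(J_y^0)$ for $Y'\subset Y$. We have
$$\mu(Y')\le L^{L+2}(\#Y'/P)^{1/L}\,\nu_a\qquad(Y'\subset Y_a),\tag{14}$$
$$\mu(Z_a)\le\theta\,\nu_a .\tag{15}$$

To see (14), apply (12) to successive adjacent unit intervals and then to a set of type 2. This gives $\nu(J_y^0)\le L^{L+1}\nu(I_a^y)$ for $y\in Y_a$. Sum over $y\in Y'$ and use (13).

For (15), the same comparison of adjacent intervals gives $\mu(Z_a)\le L^g\nu(Q_{a,0})$. By (12),
$$\nu(Q_{a,k-1})\le(1-1/L)\,\nu(Q_{a,k}),\qquad\nu(Q_{a,h})\le L\nu_a .$$
Together these give (15).

Next we show that every nonempty $\mathcal S_0\subset\mathcal G$ contains a point $a$ with
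$$\mu\Big(Y_a\cap\bigcup_{b\in\mathcal S_0\setminus\{a\}}Y_b\Big)\le2^{-L}\nu_a .\tag{16}$$
List $\mathcal S_0$ in decreasing order of $\nu_b$. Let $\mathcal S$ be the initial segment before the first drop by a factor greater than $\Gamma$. If there is no such drop, let $\mathcal S=\mathcal S_0$. Choose $a\in\mathcal S$ by Lemma 8. Then
$$\nu_b\le\Gamma^g\nu_a\quad(b\in\mathcal S),\qquad\nu_b\le\nu_a/\Gamma\quad(b\in\mathcal S_0\setminus\mathcal S).$$

The set in (16) is covered by three sets:

- $\bigcup_{b\in\mathcal S_0\setminus\mathcal S}Y_b$, whose mass is at most $gL^{L+2}\nu_a/\Gamma$ by (14);
- $\bigcup_{b\in\mathcal S}Z_b$, whose mass is at most $g\theta\Gamma^g\nu_a$ by (15);
- the subset of $Y_a$ counted in Lemma 8, whose mass is at most $L^{L+2}(4L/R)^{1/L}\nu_a$ by (14).

By the definition of $\Gamma$, (10) and (7), each mass is at most $2^{-L}\nu_a/3$. This proves (16).

Start with $\mathcal S_0=\mathcal G$, remove the point given by (16), and repeat. This splits each $Y_a$ as $Y_a'\cup Y_a''$, where the $Y_a'$ are pairwise disjoint and $\mu(Y_a'')\le2^{-L}\nu_a$.

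Correspondingly, $B_a=B_a'\cup B_a''$ with $I_a\subset B_a'$. The sets $B_a'$ are pairwise disjoint. The sets $B_a''$ have overlap at most $L$, and $\nu(B_a'')\le2^{-L}\nu(B_a)$. Hölder's inequality on the two parts gives
$$\sum_a\nu(B_a)^{1-p}\Big(\int_{B_a}|f|\,d\nu\Big)^p\le2^p\big(1+L\,2^{-L(p-1)}\big)\int_{\text{block}}|f|^p\,d\nu .$$
The constant is bounded uniformly in $L$. The left side dominates the $p$th power of the $L^p(\nu)$ norm of the type 4 maximal function on the block. This proves the Claim, and with it Theorem 2. ∎

We do not know whether a $2\times2$ counterexample exists.
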